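\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\introheading}[1]{\par\smallskip\noindent\textbf{#1.}}

\title[The Lee--Yeon minimal surfaces in $\R^5$]{A short construction of the Lee--Yeon embedded minimal surfaces with three ends in $\R^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Yeon associated to each Hoffman--Osserman catenoid and each $g\geq1$ a complete embedded minimal surface in $\R^5$ of genus $g$ with three ends. We give a short proof of their theorem. In a frame adapted to the catenoid, the immersion splits into a height function and two complex harmonic functions, none of which depends on the catenoid. An involution of the underlying hyperelliptic curve exchanges the period problems of the two complex functions, and a single elementary computation solves both.
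\end{abstract}

\maketitle

\section{Introduction}

Extending Costa's example \cite{C}, Hoffman and Meeks \cite{HM} found for each $g\geq 1$ a complete embedded minimal surface in $\R^3$ of genus $g$ with two catenoidal ends and one planar end. From a distance it resembles a catenoid together with the plane of its waist circle.

The catenoid has circle-foliated relatives in $\R^5$, due to Hoffman and Osserman \cite[Proposition 6.6]{HO}. For $\alpha>0$ and $c,f\in\C\setminus\{0\}$, the Hoffman--Osserman catenoid $\mathsf{HO}(c,f,\alpha)$ is the image of
\begin{equation}\label{HOdef}
\xi\mapsto\operatorname{Re}\left(-\frac{\alpha^2}{4c}\xi-\frac{c}{\xi},\ i\frac{\alpha^2}{4c}\xi-\frac{ic}{\xi},\ \alpha\log\xi,\ f\xi,\ if\xi\right),\qquad \xi\in\C\setminus\{0\}.
\end{equation}
Each curve $|\xi|=\mathrm{constant}$ goes to a circle. The smallest is the waist circle, and we write $\mathsf{P}(c,f,\alpha)$ for its plane.

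After studying the corresponding question for the Lagrangian catenoid in $\R^4$ (see \cite{LY2}), Lee and Yeon \cite{LY} showed that this catenoid and plane have their own Costa--Hoffman--Meeks surfaces. Theirs is the only earlier proof that we know of. The purpose of this paper is to prove their theorem more simply.

\begin{mainthm}[Lee--Yeon \cite{LY}]
Let $g\geq1$ be an integer, let $\alpha>0$, and let $c=|c|e^{i\theta_c}$ and $f=|f|e^{i\theta_f}$ be nonzero. There is a complete embedded minimal surface $\mathsf{S_g}(c,f,\alpha)\subset\R^5$ of genus $g$ such that:
\begin{enumerate}
\item it lies in no proper affine subspace;
\item its total curvature is $-4\pi(g+2)$;
\item it has three ends, all embedded, of which two have nonzero logarithmic growth and one is planar;
\item the first two ends have the same limiting tangent planes as the ends of $\mathsf{HO}(c,f,\alpha)$, and that of the planar end is parallel to $\mathsf{P}(c,f,\alpha)$;
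\item it is invariant under the dihedral group of order $4(g+1)$ generated by
\[
\Lambda=\operatorname{diag}\bigl(\mathcal{S}_{\frac{\pi}{g+1}},1,\mathcal{S}_{-\frac{\pi}{g+1}}\bigr)\,U,\qquad
K=\operatorname{diag}\bigl(\mathcal{T}_{2\theta_c},1,\mathcal{T}_{2\theta_f}\bigr),
\]
where $U$ is the reflection in the plane through $0$ parallel to $\mathsf{P}(c,f,\alpha)$, and
\[
\mathcal{S}_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad
\mathcal{T}_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\ -\sin\theta&-\cos\theta\end{pmatrix};
\]
\item it is a graph over a deformed Costa--Hoffman--Meeks surface of genus $g$;
\item it has the conformal type of the Costa--Hoffman--Meeks surface of genus $g$.
\end{enumerate}
\end{mainthm}

As in \cite{LY}, the planes in (4) are unoriented, and the deformation in (6) rescales the horizontal and vertical directions of $\R^3$ by two nonzero constants.

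\introheading{Construction strategy}
The proof in \cite{LY} starts from five meromorphic $1$-forms whose coefficients involve $c,f,\alpha$ and four period integrals. It checks conformality by expanding their squares, checks the symmetries with $5\times5$ matrices, and closes the periods with integral formulas from \cite{LY2}. We replace these calculations by two observations.

First, the catenoid determines an orthogonal decomposition $\R^5=\C e_+\oplus\C e_-\oplus\R e_3$, in which $\Lambda$ is diagonal and $K$ is complex conjugation. The surface is then
\[
X=Fe_++Ge_-+s\,h\,e_3,
\]
where the harmonic functions $F,G,h$ depend only on $g$. Conformality is one linear equation for the constant $s^2$.

Second, the underlying Riemann surface is the curve $y^2=1+v^{2g+2}$ of Accola \cite{A} and Maclachlan \cite{M}. It has an involution over $v\mapsto1/v$, which is not a symmetry of the minimal surface but carries the period problem of $G$ to that of $F$. One integration along a ray solves the latter, and it also gives the inequality that makes $s$ real.

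The choice of conformal structure and symmetries, and the idea of deducing embeddedness by projecting to $\R^3$, are due to Lee and Yeon. Indeed, our surfaces are theirs up to scale (Remark \ref{same}). We use no result of \cite{LY} or \cite{LY2}. The only theorem quoted is that the classical Costa--Hoffman--Meeks surface is embedded. It enters only in Section \ref{emb}, where it plays the same role as in \cite{LY}.

\introheading{An alternative viewpoint}
With suitably scaled heights, $(F,h)$ is a minimal surface in $\R^3$, and $(G,h)$ is a maximal surface with singularities in Lorentz--Minkowski $3$-space. The construction joins them along their common height function. The maximal surface has genus $g$ and two catenoidal ends. Surfaces of this description were found by Kim and Yang \cite{KY} (see also the introduction of \cite{FRUYY}), and we claim no novelty for $(G,h)$ itself.

\smallskip
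Section \ref{pre} collects the background. Section \ref{HOsec} introduces the frame $e_\pm$, Section \ref{data} gives the data, and Section \ref{main} proves the theorem. Throughout,
\[
n=g+1\geq2,\qquad \mu=e^{i\pi/n}.
\]

\section{Preliminaries}\label{pre}

\subsection{Generalized Weierstrass representation}
We identify $\R^5$ isometrically with $\C^2\oplus\R e_3$, using $(x_1+ix_2,\,x_4-ix_5)$ as coordinates on $\C^2$ and $x_3$ as the coefficient of $e_3$. Let $e_+,e_-\in\C^2$ be orthogonal for the Hermitian product. Consider a map $X=Fe_++Ge_-+she_3$ from a Riemann surface, where $F,G$ are complex harmonic functions, $h$ is a real harmonic function and $s\in\R$. The $(2,0)$-part of $|dX|^2$ is
\begin{equation}\label{hopf}
\sum_{j=1}^5(\partial x_j)^2=|e_+|^2\,\partial F\,\partial\overline F+|e_-|^2\,\partial G\,\partial\overline G+s^2(\partial h)^2.
\end{equation}
If this vanishes and $dX$ has no zeros, then $X$ is a conformal minimal immersion, with Weierstrass data $2\partial x_1,\dots,2\partial x_5$.

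\subsection{Embedded ends of multiplicity one}
The following lemma is standard.

\begin{lemma}\label{ends}
Let $X$ be a conformal minimal immersion of a closed Riemann surface of genus $p$ with $k$ points removed. Suppose that at each puncture, in some holomorphic or antiholomorphic coordinate $\zeta$ centered there,
\[
X=\frac{A}{\zeta}+\beta\log|\zeta|\,e_3+(\text{a map smooth at }0),\qquad A\in\C^2\setminus\{0\},\quad\beta\in\R.
\]
Then $X$ is complete, with total curvature $2\pi(2-2p-2k)$. Each end is embedded with limiting tangent plane $\C A$. It is planar if $\beta=0$ and has nonzero logarithmic growth otherwise.
\end{lemma}

\begin{proof}
The tangent planes tend to $\C A$ because $dX=-A\,d\zeta/\zeta^2+O(1/|\zeta|)$. The projection of $X$ to $\C A$ is $(1/\zeta+u)A$ with $u$ smooth, and $\zeta\mapsto\zeta/(1+\zeta u)$ is a local diffeomorphism at $0$. So the end is a graph over the complement of a compact set in $\C A$, with height $-\beta\log\rho\;e_3+\mathrm{const}+O(1/\rho)$ at radius $\rho$. The metric is $|\zeta|^{-4}|d\zeta|^2$ times a function that is smooth and positive at $0$. Hence it is complete, and the total geodesic curvature of $|\zeta|=\delta$ tends to $2\pi$ as $\delta\to0$. The Gauss--Bonnet formula gives the total curvature.
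\end{proof}

\subsection{The Costa--Hoffman--Meeks surfaces}

\begin{thm}[Hoffman--Meeks \cite{HM}]\label{CHM}
For each $g\geq1$ there is a constant $C>0$ such that
\[
X_{CHM}=\operatorname{Re}\int\left(w-\frac{C^2}{w},\ i\Bigl(w+\frac{C^2}{w}\Bigr),\ 2C\right)\frac{dz}{z^2-1}
\]
is a well-defined embedding into $\R^3$ of the closed Riemann surface $w^{g+1}=z^g(z^2-1)$ with the three points $z=1,\infty,-1$ removed.
\end{thm}

Its image is the Costa--Hoffman--Meeks surface of genus $g$. These data, with Gauss map $C/w$ and $1$-form $(z/w)^g\,dz$, are also recalled in \cite[Section 4]{OVV}.

\section{The Hoffman--Osserman Catenoids and Symmetries}\label{HOsec}

In the coordinates of Section \ref{pre}, the map \eqref{HOdef} reads
\[
\xi\mapsto\frac{A_0}{\overline\xi}+\xi A_\infty+\alpha\log|\xi|\,e_3,\qquad A_0=(-\overline c,\,0),\quad A_\infty=\Bigl(-\frac{\alpha^2}{4c},\,f\Bigr).
\]
The vectors $A_0,A_\infty$ form a basis of $\C^2$, and their Hermitian product is $\alpha^2/4$. Put
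\[
r=\bigl(|A_0|/|A_\infty|\bigr)^{1/2},\qquad e_\pm=\frac{A_0}{r}\pm rA_\infty.
\]

\begin{lemma}\label{frame}
The vectors $e_+,e_-$ form a Hermitian orthogonal basis of $\C^2$, and $|e_+|>|e_-|$. The limiting tangent planes of $\mathsf{HO}(c,f,\alpha)$ are $\C(e_+\pm e_-)$, and $\mathsf{P}(c,f,\alpha)$ is parallel to $\C e_+$. If we write $(u_+,u_-,t)$ for $u_+e_++u_-e_-+te_3$, then
\begin{equation}\label{LK}
\Lambda(u_+,u_-,t)=(\mu u_+,-\mu u_-,-t),\qquad K(u_+,u_-,t)=(\overline{u_+},\overline{u_-},t).
\end{equation}
\end{lemma}

\begin{proof}
The vectors $A_0/r$ and $rA_\infty$ have equal length and a real positive Hermitian product. This gives the first assertion. The limiting tangent planes are $\C A_0$ and $\C A_\infty$ by Lemma \ref{ends}. The circle over $|\xi|=\rho$ is parallel to $\C(A_0/\rho+\rho A_\infty)$. Its squared radius $|A_0|^2/\rho^2+\rho^2|A_\infty|^2+\alpha^2/2$ is least at $\rho=r$, so $\mathsf{P}(c,f,\alpha)$ is parallel to $\C e_+$.

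It follows that $U(u_+,u_-,t)=(u_+,-u_-,-t)$. The other factor of $\Lambda$ acts on $\C^2$ as multiplication by $\mu$. Finally, $K$ acts on $\C^2$ as the antilinear map $(Z_1,Z_2)\mapsto(e^{-2i\theta_c}\overline{Z_1},\,e^{2i\theta_f}\overline{Z_2})$. This fixes $A_0$ and $A_\infty$, and hence $e_\pm$.
\end{proof}

By \eqref{LK}, $\Lambda$ has order $2n$, and $K$ is an involution outside $\langle\Lambda\rangle$ with $K\Lambda K=\Lambda^{-1}$. So they generate a dihedral group of order $4n$.

\section{Weierstrass Data for $\mathsf{S_g}(c,f,\alpha)$}\label{data}

Let $\Sigma_g$ be the closed hyperelliptic Riemann surface
\[
y^2=1+v^{2n},
\]
which has genus $n-1=g$. Over $v=0$ lie the points $q_1$ and $q_3$, where $y=1$ and $y=-1$ respectively. Over $v=\infty$ lie $q_2$ and $q_0$, where $y/v^n=1$ and $y/v^n=-1$ respectively. Put $M=\Sigma_g\setminus\{q_1,q_2,q_3\}$ and
\[
z=y+v^n=\frac{1}{y-v^n},\qquad \omega=\frac{dv}{vy}.
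\]
Then $z$ takes the values $0,1,\infty,-1$ at $q_0,q_1,q_2,q_3$, and the divisors are
\begin{equation}\label{div}
(v)=q_1+q_3-q_0-q_2,\qquad (z)=n(q_0-q_2),\qquad(\omega)=g(q_0+q_2)-q_1-q_3.
\end{equation}
From $dz=nv^nz\,\omega$ and $z^2-1=2v^nz$ we get
\begin{equation}\label{height}
\omega=\frac2n\,\frac{dz}{z^2-1},\qquad\text{so}\qquad \omega+\overline\omega=dh,\quad h:=\frac2n\log\left|\frac{z-1}{z+1}\right|.
\end{equation}

Define the constants
\[
I_k=\int_0^1\frac{t^k\,dt}{\sqrt{1-t^{2n}}},\qquad a=\frac{I_{n-2}}{I_n},\qquad s=\sqrt{a|e_+|^2-a^{-1}|e_-|^2}.
\]
We have $a>1$ because $t^{n-2}>t^n$ on $(0,1)$. Since $|e_+|>|e_-|$, the number $s$ is real and positive. Our data are the $1$-forms
\begin{equation}\label{forms}
\eta_+=-\frac{\omega}{vz}+a\,\overline{vz\,\omega},\qquad
\eta_-=-\frac{\omega}{v}-\frac1a\,\overline{v\,\omega},\qquad
\Phi=\eta_+e_++\eta_-e_-+s\,dh\,e_3.
\end{equation}
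By \eqref{div}, the forms $\omega$, $v^{\pm1}\omega$ and $(vz)^{\pm1}\omega$ are holomorphic on $M$, and $\omega/(vz)$ has no zeros there. Thus $\Phi$ is a nowhere vanishing harmonic $\R^5$-valued $1$-form on $M$. The surface $\mathsf{S_g}(c,f,\alpha)$ will be the image of
\[
X=\int_{q_0}\Phi=Fe_++Ge_-+s\,h\,e_3,\qquad F=\int_{q_0}\eta_+,\quad G=\int_{q_0}\eta_-.
\]

\section{Proof of the Main Theorem}\label{main}

\subsection{The conformality condition}
From \eqref{height} and \eqref{forms} we read off
\[
\partial F\,\partial\overline F=-a\,\omega^2,\qquad \partial G\,\partial\overline G=a^{-1}\omega^2,\qquad(\partial h)^2=\omega^2.
\]
So \eqref{hopf} vanishes by the definition of $s$.

\subsection{Symmetries}
The maps $\lambda(v,y)=(\overline\mu v,-y)$ and $\kappa(v,y)=(\overline v,\overline y)$ preserve $M$ and fix $q_0$. The first changes the signs of $z$ and $\omega$, so it pulls $(\eta_+,\eta_-,dh)$ back to $(\mu\eta_+,-\mu\eta_-,-dh)$. The second conjugates $v$, $z$ and $\omega$, so it pulls this triple back to $(\overline{\eta_+},\overline{\eta_-},dh)$. By \eqref{LK},
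\begin{equation}\label{equiv}
\lambda^*\Phi=\Lambda\Phi,\qquad\kappa^*\Phi=K\Phi.
\end{equation}

\subsection{The period computation}
For $b\in\C$, consider the form
\[
\tau_b=v^{n-1}\omega+b\,\overline{v^{n+1}\omega}=\frac{v^{n-2}\,dv}{y}+b\,\overline{\left(\frac{v^n\,dv}{y}\right)},
\]
which is smooth and closed on $\Sigma_g\setminus\{q_0,q_2\}$.

\begin{lemma}\label{period}
The form $\tau_b$ is exact on $\Sigma_g\setminus\{q_0,q_2\}$ if and only if $b=a$.
\end{lemma}

\begin{proof}
The double cover $v$ is branched over the roots of $\epsilon^{2n}=-1$. The preimage of the segment $[0,\epsilon]$ is an arc $\gamma_\epsilon$ from $q_1$ to $q_3$. The complement of these $2n$ segments in the Riemann sphere is a disc without branch values, and it lifts to two discs centered at $q_0$ and $q_2$. Every loop in $\Sigma_g\setminus\{q_0,q_2\}$ can therefore be pushed into $\bigcup_\epsilon\gamma_\epsilon$. Hence $\tau_b$ is exact precisely when its integrals over all the $\gamma_\epsilon$ are equal.

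On $\gamma_\epsilon$ we have $v=\epsilon t$ and $y=\pm\sqrt{1-t^{2n}}$, with the upper sign as $t$ goes from $0$ to $1$ and the lower sign as it returns. Since $\overline\epsilon^{\,n+1}=-\epsilon^{n-1}$,
\[
\int_{\gamma_\epsilon}\tau_b=2\epsilon^{n-1}\,(I_{n-2}-bI_n).
\]
Replacing $\epsilon$ by $\mu\epsilon$ multiplies this by $\mu^{n-1}\neq1$. So the integrals are all equal if and only if they vanish, that is, if and only if $b=a$.
\end{proof}

Substituting $z^{\pm1}=y\pm v^n$ gives, for every $b$,
\begin{equation}\label{split}
-\frac{\omega}{vz}+b\,\overline{vz\,\omega}=d\Bigl(\frac1v+b\,\overline v\Bigr)+\tau_b.
\end{equation}
With $b=a$, this shows that $\eta_+$ has no periods on $M\setminus\{q_0\}$. Any loop in $M$ can be moved off $q_0$, so $\eta_+$ is exact on $M$.

Now consider the involution $\sigma(v,y)=(1/v,\,y/v^n)$ of $\Sigma_g$. It exchanges $\{q_0,q_2\}$ with $\{q_1,q_3\}$ and satisfies $\sigma^*\omega=-v^n\omega$. Therefore
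\begin{equation}\label{swap}
\sigma^*\tau_a=-v\,\omega-a\,\overline{\omega/v}=a\,\overline{\eta_-},
\end{equation}
and $\eta_-$ is exact on $\Sigma_g\setminus\{q_1,q_3\}$.

Thus $X:M\to\R^5$ is a well-defined conformal minimal immersion. Integrating \eqref{equiv} from the fixed point $q_0$ gives $X\circ\lambda=\Lambda X$ and $X\circ\kappa=KX$, which proves (5).

\subsection{Embeddedness}\label{emb}
The function $w=2^{1/n}vz$ satisfies $w^{g+1}=z^g(z^2-1)$, and conversely $v=2^{-1/n}w/z$ and $y=(z+1/z)/2$. So $M$ is the punctured Riemann surface of Theorem \ref{CHM}. Regard $X_{CHM}$ as a map to $\C\times\R$. By \eqref{height},
\[
dX_{CHM}=\frac n2\Bigl(\overline{w\,\omega}-C^2\frac{\omega}{w},\ C\,dh\Bigr)
=\frac{nC}{2\sqrt b}\Bigl(-\frac{\omega}{vz}+b\,\overline{vz\,\omega},\ \sqrt b\,dh\Bigr),\qquad b=\frac{4^{1/n}}{C^2}.
\]
This form is exact, so \eqref{split} and Lemma \ref{period} force $b=a$. Hence $(F,\sqrt a\,h)$ is $X_{CHM}$ up to scaling and translation.

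The orthogonal projection of $X$ to $\C e_+\oplus\R e_3$ is $Fe_++she_3$. This is the Costa--Hoffman--Meeks embedding with its horizontal and vertical directions rescaled. Consequently $X$ is an embedding, and its image $\mathsf{S_g}(c,f,\alpha)$ is the graph of $Ge_-$ over this deformed surface. This proves (6) and (7).

\subsection{Total curvature and asymptotics of the ends}
At $q_1$ (upper signs) and $q_3$ (lower signs), $v$ is a local coordinate and $1/y=\pm1+O(v^{2n})$. The function $F-1/v$ extends smoothly there by \eqref{split}. So do $G\mp1/v$ and $h\mp2\log|v|$, by the definitions of $\eta_-$ and $\omega$. Hence
\[
X=\frac{e_+\pm e_-}{v}\pm2s\log|v|\,e_3+(\text{smooth}).
\]
At $q_2$, the forms $\omega$, $v^{\pm1}\omega$ and $\omega/(vz)$ are holomorphic by \eqref{div}, while $vz\,\omega=(1+v^n/y)\,dv=(2+O(v^{-2n}))\,dv$. Hence, in the coordinate $\zeta=1/\overline v$,
\[
X=\frac{2a\,e_+}{\zeta}+(\text{smooth}).
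\]
By Lemma \ref{ends}, the surface is complete, satisfies (3), and has total curvature $2\pi(2-2g-6)=-4\pi(g+2)$, which is (2). The limiting tangent planes are $\C(e_+\pm e_-)$ at the logarithmic ends and $\C e_+$ at the planar end. By Lemma \ref{frame}, this is (4).

Finally, the normal to a hyperplane containing the surface would be orthogonal to both planes $\C(e_+\pm e_-)$, and so parallel to $e_3$. This is impossible because $sh$ is not constant. This proves (1) and completes the proof of the Main Theorem. \qed

\begin{rmk}
The group in (5) is the full symmetry group. By (1), a symmetry is determined by the holomorphic or antiholomorphic automorphism $\varphi$ that it induces on $\Sigma_g$. By (3), $\varphi$ fixes $q_2$ and preserves $\{q_1,q_3\}$. After composing with $\kappa$ and $\lambda$ if necessary, $\varphi$ is holomorphic and fixes all three punctures. Then $z\circ\varphi-1$ and $z-1$ have the same divisor $n(q_1-q_2)$ and the same value at $q_3$. So $z\circ\varphi=z$, and $\varphi$ is a power of $\lambda^2$.
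\end{rmk}

\begin{rmk}\label{same}
Written in the frame $e_+,e_-,e_3$, the real part of the data of \cite[Section 4.1]{LY} is a positive multiple of a form of the shape \eqref{forms}, with certain constants in place of $a$, $1/a$ and $s$. Lemma \ref{period}, applied through \eqref{split} and \eqref{swap}, determines the first two constants, and conformality determines the third. The two constructions therefore give the same surface up to scaling and translation.
\end{rmk}

\end{document}
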